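# A short proof of the characterization of Hilbert functions over Artinian rings

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of Blancafort's characterization of the Hilbert functions of graded quotients of $R_0[X_1,\dots,X_b]$, valid for every Artinian ring $R_0$. The proof is a single induction on $b$, in which Leibniz's rule removes one variable. Macaulay's theorem is not assumed and comes out as a special case.

## Introduction

Fix an Artinian ring $R_0$ of length $s\geq 1$ and put $R=R_0[X_1,\dots,X_b]$, with $b\ge1$. A homogeneous ideal $I\subseteq R$ determines the Hilbert function $H_{R/I}(n)=\lambda_{R_0}((R/I)_n)$, where $\lambda$ denotes length. Two theorems describe the functions that arise in this way; their notation is recalled in Section 1.

**[Macaulay 1927]** The Hilbert functions of standard algebras over a field are the functions with $H(0)=1$ and $H(n+1)\leq (H(n)_n)^+_+$ for $n\geq1$, see [Mac27].

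**[Blancafort 1995]** Suppose that $R_0$ is local and equicharacteristic, and divide $H(n)$ by $\binom{n+b-1}{b-1}$, with quotient $q(n)$ and remainder $r(n)$. Then $H=H_{R/I}$ for some homogeneous ideal $I\subseteq R_+$ exactly when $H(0)=s$ and
$$H(n+1)\leq \binom{n+b}{b-1}q(n)+(r(n)_n)^+_+\qquad\text{for all } n\geq 0,$$
see [Bla95], Theorem 2.8.

Arbitrary Artinian rings were later treated by Blancafort and Nollet [BN99]. Our contribution is a simpler proof, and we claim no novelty for the statement.

The difficulty lies in the necessity of the bound. In [Bla95] it is deduced from an extension of Green's hyperplane restriction theorem [Gre89], proved by a double induction with general linear forms and a long case analysis of binomial expansions. One can instead filter $R/I$ by a composition series of $R_0$ and invoke Macaulay's theorem for modules, see [Hul95], [Par96], [Gas97], [BE00]. This moves the work into that theorem. The proofs of it known to us use either Borel-fixed submodules, or the case of a field together with further inequalities between binomial expansions. Even over a field, the short proofs rest on general linear forms [Gre89], generic initial ideals [Gre98], compression [CL69], [MP06], or a numerical inequality [AFL11]; see also [Abe13].

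The proof below uses none of these tools. Leading coefficients reduce the problem to a monomial quotient $S$ of $(\mathbb Q[t]/(t^s))[X_1,\dots,X_b]$, whatever the characteristic of $R_0$. We then filter the single component $S_{n+1}$ by the powers of $\ell=X_1+\dots+X_b$. Leibniz's rule shows that the factors are the components of a graded algebra in $b-1$ variables, and one count completes the induction. Binomial expansions appear only in translating the statement. The passage from a field to $R_0$ costs no more than carrying the letter $t$ along.

Several ingredients are borrowed. The reduction to monomials and the enumeration of lexicographic segments go back to Macaulay, and the ideals that realize a given function are the segment ideals of [Bla95]. The final count is modelled on Bayer's comparison of stable sets with lexicographic segments ([HH11], §6.3) and on Frankl's proof of the Kruskal–Katona theorem [Fra84]. The ideals $(I:\ell^k)+(\ell)$, and differentiation with respect to the coefficients of a general linear form, are familiar from the study of generic initial ideals, see [Gre98], [Flo99]. The step we have not found elsewhere is Proposition 2.4, which turns these last ideas into an induction on the number of variables with one explicit linear form.

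Section 1 sets up the notation and Section 2 contains the whole proof. In Section 3 we read off the Hilbert polynomials.

## 1 Notations

Put $N_n=\binom{n+b-1}{b-1}$, the number of monomials of degree $n$ in $X_1,\dots,X_b$. For $n,r\geq1$, the $n$-binomial expansion of $r$ is its unique expression as $r=\sum_{k=\delta}^n\binom{a_k}{k}$ with $a_n>\dots>a_\delta\geq\delta\geq1$. One sets
$$(r_n)^+_+=\sum_{k=\delta}^n\binom{a_k+1}{k+1},$$
and $(0_n)^+_+=0$ for every $n\geq0$. As usual, $\binom ak=0$ for $0\le a<k$.

Let $t$ be an auxiliary variable **of degree zero**. A *term* is a product $t^jm$, where $j\geq0$ and $m$ is a monomial in $X_1,\dots,X_b$. We order terms lexicographically, comparing first the exponents of $t$, then those of $X_b$, of $X_{b-1}$, and so on down to $X_1$. Thus $X_1<\dots<X_b<t$, and $u<v$ if and only if $wu<wv$.

Let $T_n$ be the set of terms of degree $n$. In increasing order, it consists of $N_n$ terms without $t$, then $N_n$ terms with $t$-exponent one, and so on. Hence the *rank*
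$$\rho(u)=\#\{v\in T_n\mid v<u\},\qquad u\in T_n,$$
is an increasing bijection $T_n\to\mathbb N$.

An *order ideal* is a set $\mathcal O$ of terms that contains every divisor of each of its elements and only finitely many powers of $t$. We write $\mathcal O_n=\mathcal O\cap T_n$ and $H_{\mathcal O}(n)=\#\mathcal O_n$.

Given a function $H:\mathbb N\to\mathbb N$, we denote by $u_n\in T_n$ the term of rank $H(n)$, and we put
$$\mathcal L(H)=\bigcup_{n\geq0}\{v\in T_n\mid v<u_n\}.$$
In degree $n$, this set consists of the $H(n)$ smallest terms.

## 2 Characterization of Hilbert functions

We begin with three elementary lemmas. The first says that the bound in the theorem is just multiplication by $X_1$.

**Lemma 2.1** *Let $u\in T_n$ and write $\rho(u)=N_nq+r$ with $0\leq r<N_n$. Then $\rho(X_1u)=N_{n+1}q+(r_n)^+_+$.*

**Proof.** Write $u=t^jm$, with $m=X_{i_1}\cdots X_{i_n}$ and $i_1\leq\dots\leq i_n$. There are $N_nj$ terms in $T_n$ with smaller $t$-exponent. A monomial of degree $n$ is smaller than $m$ exactly when, for some (unique) $k$, it is the product of $X_{i_{k+1}}\cdots X_{i_n}$ and a monomial of degree $k$ in $X_1,\dots,X_{i_k-1}$. Therefore
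$$\rho(u)=N_nj+\sum_{k=1}^n\binom{i_k+k-2}{k}.\tag{1}$$
The sum is less than $N_n$, because $m$ itself is not counted. So $j=q$ and the sum equals $r$. Its nonzero summands are those with $i_k\geq2$, and the numbers $i_k+k-2$ increase strictly with $k$, so these summands form the $n$-binomial expansion of $r$. Multiplying by $X_1$ puts the index $1$ in the first position and moves $i_k$ to position $k+1$. Now apply (1) to $X_1u$. $\square$

**Lemma 2.2** *Suppose that $H:\mathbb N\to\mathbb N$ satisfies*
$$H(n+1)\leq\rho(X_1u_n)\quad\text{for all }n\geq0.\tag{$*$}$$
*Then $\mathcal L(H)$ is an order ideal.*

**Proof.** Condition $(*)$ means that $u_{n+1}\leq X_1u_n$. Let $v\in T_n$. If $tv\in\mathcal L(H)$, then $v<tv<u_n$. If $X_iv\in\mathcal L(H)$, then $X_1v\leq X_iv<u_{n+1}\leq X_1u_n$, so again $v<u_n$. $\square$

**Lemma 2.3**

*(i) For every homogeneous ideal $I\subseteq R$ there is an order ideal $\mathcal O$ with $H_{\mathcal O}=H_{R/I}$.*

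*(ii) For every order ideal $\mathcal O$ with $H_{\mathcal O}(0)=s$ there is a homogeneous ideal $I\subseteq R_+$ with $H_{R/I}=H_{\mathcal O}$.*

**Proof.** (i) For a monomial $m$ of degree $n$, let $C(m)\subseteq R_0$ be the ideal of coefficients of $m$ in those elements of $I_n$ that involve no monomial greater than $m$. Then $C(m)\subseteq C(X_im)$, so
$$\mathcal O=\{t^jm\mid j<\lambda_{R_0}(R_0/C(m))\}$$
is an order ideal. Adjoining the monomials of degree $n$ one at a time, in increasing order, gives a filtration of $(R/I)_n$ with factors $R_0/C(m)$. Hence $H_{R/I}(n)=H_{\mathcal O}(n)$.

(ii) Choose a composition series $R_0=\mathfrak a_0\supset\mathfrak a_1\supset\dots\supset\mathfrak a_s=0$, and let $c(m)=\#\{j\mid t^jm\in\mathcal O\}$. Since $c(1)=s$ and $c(X_im)\leq c(m)$, the sum $I=\bigoplus_m\mathfrak a_{c(m)}m$ is an ideal contained in $R_+$. As $R_0/\mathfrak a_{c(m)}$ has length $c(m)$, we get $H_{R/I}=H_{\mathcal O}$. $\square$

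The next result removes a variable. The order ideal that it produces depends on $n$.

**Proposition 2.4** *Let $b\geq2$, let $\mathcal O$ be an order ideal, put $H=H_{\mathcal O}$, and fix $n\geq0$. There is an order ideal $\mathcal O'$ of terms in $t,X_2,\dots,X_b$ such that $H'=H_{\mathcal O'}$ satisfies*
$$H'(0)+\dots+H'(n)\leq H(n)\qquad\text{and}\qquad H(n+1)\leq H(n)+H'(n+1).\tag{2}$$

**Proof.** We may assume that $\mathcal O$ is nonempty. Put $A=\mathbb Q[t]/(t^{H(0)})$ and $P=A[X_1,\dots,X_b]$. Length over $A$ is the same as dimension over $\mathbb Q$. The terms outside $\mathcal O$ span an ideal $K\subseteq P$, and $S=P/K$ has $\mathcal O$ as a $\mathbb Q$-basis. Let
$$\ell=X_1+\dots+X_b,\qquad \overline P=P/(\ell)\cong A[X_2,\dots,X_b].$$
Define $A$-submodules $J_d\subseteq\overline P_d$ by
$$J_d=\{\overline f\mid f\in P_d,\ \ell^{\,n+1-d}f\in K\}\quad\text{for }0\le d\leq n+1,$$
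and $J_d=\overline P_d$ for $d>n+1$.

We claim that $J=\bigoplus_d J_d$ is an ideal. Take $d\leq n$, put $k=n+1-d\geq1$, and let $f\in P_d$ satisfy $\ell^kf\in K$. The derivation $D_i=X_i\,\partial/\partial X_i$ multiplies each term by an integer, so it preserves $K$. Since $D_i\ell=X_i$, we get
$$\ell^{k-1}\,(kX_if+\ell D_if)=D_i(\ell^kf)\in K.$$
Thus $k\,\overline{X_if}\in J_{d+1}$. Dividing by $k$ proves the claim.

Lemma 2.3 (i), applied over $A$ in the variables $X_2,\dots,X_b$, gives an order ideal $\mathcal O'$ with $H'=H_{\overline P/J}$. Consider the filtration
$$0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_{n+1}=S_{n+1},\qquad F_d=\ell^{\,n+1-d}S_d.$$
Multiplication by $\ell^{\,n+1-d}$ maps $P_d$ onto $F_d/F_{d-1}$. An element $f$ lies in the kernel exactly when $\ell^{\,n+1-d}(f-\ell g)\in K$ for some $g\in P_{d-1}$, that is, when $\overline f\in J_d$. Hence $\dim F_d/F_{d-1}=H'(d)$ for $0\le d\leq n+1$, and so
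$$H'(0)+\dots+H'(n)=\dim \ell S_n,\qquad H(n+1)=\dim\ell S_n+H'(n+1).$$
Both inequalities follow from $\dim\ell S_n\leq H(n)$. $\square$

**Theorem 2.5 (Characterization of Hilbert functions)** *Let $R_0$ be a nonzero Artinian ring, $b\geq1$ and $R=R_0[X_1,\dots,X_b]$. Given $H:\mathbb N\to\mathbb N$, write*
$$H(n)=\binom{n+b-1}{b-1}q(n)+r(n),\qquad 0\leq r(n)<\binom{n+b-1}{b-1}.$$
*The following are equivalent:*

*(i) $H=H_{R/I}$ for some homogeneous ideal $I\subseteq R_+$.*

*(ii) $H(0)=\lambda_{R_0}(R_0)$, and $H(n+1)\leq\binom{n+b}{b-1}q(n)+(r(n)_n)^+_+$ for all $n\geq0$.*

**Proof.** By Lemma 2.1, the inequalities in (ii) are exactly condition $(*)$. If (ii) holds, then $\mathcal L(H)$ is an order ideal by Lemma 2.2, and Lemma 2.3 (ii) gives (i).

Conversely, (i) gives $H(0)=\lambda_{R_0}(R_0)$. By Lemma 2.3 (i), it remains to prove that $H=H_{\mathcal O}$ satisfies $(*)$ for every order ideal $\mathcal O$. We use induction on $b$.

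If $b=1$, division by $X_1$ embeds $\mathcal O_{n+1}$ in $\mathcal O_n$. Hence $H(n+1)\leq H(n)=\rho(X_1u_n)$.

Let $b\geq2$. Fix $n$, put $u=u_n$, and take $H'$ from Proposition 2.4. Let $\mathcal L'=\mathcal L(H')$, formed with the terms in $t,X_2,\dots,X_b$. By the induction hypothesis and Lemma 2.2, $\mathcal L'$ is an order ideal.

**Claim:** Every $w\in\mathcal L'_{n+1}$ satisfies $w<X_1u$.

*Proof:* Suppose that $w\geq X_1u$. Take any $v\in T_n$ with $v\leq u$, and write $v=X_1^kv'$ with $v'$ free of $X_1$. From $X_1^{k+1}v'\leq X_1u\leq w$ we deduce
$$X_2^{k+1}v'\leq w.$$
Indeed, if $v'$ and $w$ differ in the exponent of one of $t,X_b,\dots,X_3$, then the first such difference decides both comparisons. If they do not, then $X_2^{k+1}v'=w$, since both terms have degree $n+1$ and are free of $X_1$.

It follows that $X_2^{k+1}v'\in\mathcal L'_{n+1}$, and so its divisor $v'$ lies in $\mathcal L'$. There are $H(n)+1$ choices of $v$, and they give distinct terms $v'$ of degree at most $n$. Hence $H'(0)+\dots+H'(n)\geq H(n)+1$. This contradicts (2) and proves the claim.

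The terms of $T_{n+1}$ below $X_1u$ therefore include the $H'(n+1)$ elements of $\mathcal L'_{n+1}$, none of which is divisible by $X_1$. They also include the $H(n)$ terms $X_1v$ with $v\in T_n$ and $v<u$. By (2),
$$\rho(X_1u)\geq H(n)+H'(n+1)\geq H(n+1).\qquad\square$$

Leaving the number of variables free gives Corollary 2.10 of [Bla95]. For $s=1$ this is Macaulay's theorem.

**Corollary 2.6** *The Hilbert functions of standard $R_0$-algebras are the functions with $H(0)=s$ and $H(n+1)\leq(H(n)_n)^+_+$ for all $n\geq1$.*

**Proof.** A standard $R_0$-algebra has the form $R/I$, with $I\subseteq R_+$, for every large $b$. So it suffices to show that the stated conditions are equivalent to Theorem 2.5 (ii) when $b>H(1)$. In that case $H(1)<N_1$, and the inequality for $n=0$ is automatic. Whenever $n\geq1$ and $H(n)<N_n$, the two bounds on $H(n+1)$ coincide. They are then less than $N_{n+1}$, because $X_1u_n$ is free of $t$. The equivalence follows by induction on $n$. $\square$

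## 3 Hilbert polynomials and their Gotzmann developments

Condition $(*)$ also gives the developments of Hilbert polynomials found by Gotzmann [Got78] over a field and by Blancafort over $R_0$ ([Bla95], Theorems 3.5 (i) and 4.11). We do not revisit the accompanying bounds on local cohomology.

**Corollary 3.1** *The Hilbert polynomials of the algebras $R/I$, with $I\subseteq R_+$ homogeneous, are exactly the polynomials*
$$q\binom{n+b-1}{b-1}+\sum_{i=1}^p\binom{n+c_i-(i-1)}{c_i},\tag{3}$$
*where $p\ge0$, $b-1>c_1\geq\dots\geq c_p\geq0$, and either $0\leq q<s$ or $(q,p)=(s,0)$.*

**Proof.** The data in the statement correspond bijectively to the terms $w=t^qX_{c_1+2}\cdots X_{c_p+2}$ that are free of $X_1$ and satisfy $w\leq t^s$. By (1), the value of (3) at $n\geq p$ is $\rho(X_1^{n-p}w)$.

If $H=H_{R/I}$, then $u_0=t^s$ and $u_{n+1}\leq X_1u_n$ for all $n$. Setting $X_1=1$ in the terms $u_n$ therefore gives a nonincreasing sequence. The lexicographic order is a well-ordering, so this sequence stabilizes at some $w\leq t^s$. Thus $H(n)$ equals (3) for large $n$.

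Conversely, given $w$, put $u_n=X_1^nt^s$ for $n\leq p$ and $u_n=X_1^{n-p}w$ for $n>p$. The function $H(n)=\rho(u_n)$ satisfies $H(0)=s$ and $(*)$, so Theorem 2.5 realizes it. $\square$

## References

[Abe13] A. Abedelfatah. Macaulay-Lex rings. *J. Algebra*, 374:122–131, 2013.

[AFL11] B. M. Ábrego, S. Fernández-Merchant, and B. Llano. An inequality for Macaulay functions. *J. Integer Seq.*, 14, Article 11.7.4, 2011.

[BE00] C. Blancafort and J. Elias. On the growth of the Hilbert function of a module. *Math. Z.*, 234:507–517, 2000.

[Bla95] C. Blancafort. Hilbert functions of graded algebras over Artinian rings. arXiv:math/9504203, 1995.

[BN99] C. Blancafort and S. Nollet. Hilbert polynomials over Artinian rings. *Illinois J. Math.*, 43:338–349, 1999.

[CL69] G. F. Clements and B. Lindström. A generalization of a combinatorial theorem of Macaulay. *J. Combin. Theory*, 7:230–238, 1969.

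[Flo99] G. Fløystad. A property deducible from the generic initial ideal. *J. Pure Appl. Algebra*, 136:127–140, 1999. arXiv:alg-geom/9708020.

[Fra84] P. Frankl. A new short proof for the Kruskal–Katona theorem. *Discrete Math.*, 48:327–329, 1984.

[Gas97] V. Gasharov. Extremal properties of Hilbert functions. *Illinois J. Math.*, 41:612–629, 1997.

[Got78] G. Gotzmann. Eine Bedingung für die Flachheit und das Hilbertpolynom eines graduierten Ringes. *Math. Z.*, 158:61–70, 1978.

[Gre89] M. Green. Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. In *Algebraic Curves and Projective Geometry (Trento, 1988)*, Lecture Notes in Math. 1389, pages 76–86. Springer, 1989.

[Gre98] M. Green. Generic initial ideals. In *Six Lectures on Commutative Algebra*, Progr. Math. 166, pages 119–186. Birkhäuser, 1998.

[HH11] J. Herzog and T. Hibi. *Monomial Ideals*. Graduate Texts in Math. 260. Springer, 2011.

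[Hul95] H. A. Hulett. A generalization of Macaulay's theorem. *Comm. Algebra*, 23:1249–1263, 1995.

[Mac27] F. S. Macaulay. Some properties of enumeration in the theory of modular systems. *Proc. London Math. Soc.*, 26:531–555, 1927.

[MP06] J. Mermin and I. Peeva. Lexifying ideals. *Math. Res. Lett.*, 13:409–422, 2006.

[Par96] K. Pardue. Deformation classes of graded modules and maximal Betti numbers. *Illinois J. Math.*, 40:564–585, 1996.
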